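\documentclass[runningheads]{llncs}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Some curves with many points over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Curves over prime fields}
\institute{}
\maketitle
\begin{abstract}
We show that for almost all primes $p$, at most $p^{1/3+\varepsilon}$
points split completely in the reduction of a large multiquadratic cover
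of small height, where Weil's bound gives the exponent $1/2$. It follows
that for almost all $p$, the genus $3$ family of Auer and Top attains
every admissible number of points, except possibly within
$p^{1/6+\varepsilon}$ of the ends of the Weil interval. We also show that
in genus $4$ and $10$ the Hasse-Weil-Serre bound is attained over
infinitely many prime fields. All results are unconditional.
\end{abstract}

\section{Introduction}
\subsection{}
Write $N_q(g)$ for the largest number of rational points on a smooth,
projective, geometrically irreducible curve of genus $g$ over $\F_q$. The
Hasse-Weil-Serre bound reads
$$N_q(g)\leq q+1+g[2\sqrt q].$$
Formulas for $N_q(g)$ are known when $g\leq2$. In genus $3$ the
difficulty is a sign: the available constructions yield a jacobian only
up to a quadratic twist, and the wrong twist has very few points instead
of very many. We refer to \cite{Lauter} and to the survey \cite{Ritz}.

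Auer and Top \cite{AT} studied a family in which this sign is explicit.
Let $E_\lambda$ be the elliptic curve $y^2=x(x-1)(x-\lambda)$, and
$E_\lambda^{(a)}$ its quadratic twist by $a$. For $q$ odd and
$\lambda\neq0,1,-3$, the quartic
$$C_\lambda:\ x^4+y^4+z^4=(\lambda+1)(x^2y^2+y^2z^2+z^2x^2)$$
has $q+1-3t$ points if $E_\lambda^{(\lambda+3)}$ has $q+1-t$ points
\cite[Cor.~1.2]{AT}. The latter number is a multiple of $4$. They computed
which multiples of $4$ are missed for $q<100000$. Apart from $q=7^4$ and
$q=5^6$, at most one value is missing, and it lies at an end of the Hasse
interval. They left the explanation of this open \cite[\S~4.2]{AT}.

The question is whether $\lambda+3$ can be a nonsquare on a whole isogeny
class. Such a class has at most $q^{1/2+o(1)}$ members, so the question
lies at or below the square root barrier for character sums, even in the
middle of the interval.

\subsection{}
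Over prime fields we get past this barrier, and the twisting polynomial
may be nearly arbitrary. Fix $f\in\Z[\lambda]$ having a complex root of
odd multiplicity other than $0$ and $1$. Given an odd prime $p$, call an
integer $t$ {\em admissible} if $|t|<2\sqrt p$ and $4\mid p+1-t$. An
admissible $t$ is {\em missing} if no $\lambda\in\F_p\setminus\{0,1\}$
with $f(\lambda)\neq0$ satisfies
$\#E_\lambda^{(f(\lambda))}(\F_p)=p+1-t$.

\begin{thm}\label{missing}
Let $\varepsilon,H>0$. For all but $O_{f,\varepsilon,H}(X/(\log X)^H)$
primes $p\leq X$ one has
$$\sum_{t\ \mathrm{missing}}\sqrt{4p-t^2}\ \leq\ p^{1/3+\varepsilon}.$$
\end{thm}

\noindent
With the exponent $1/2$ in place of $1/3$, this inequality would not rule
out any individual $t$.

\begin{cor}\label{quartics}
Let $\varepsilon>0$. For a set of primes $p$ of density $1$ the following
holds. With at most $p^{1/18+\varepsilon}$ exceptions, every admissible
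$t$ satisfies $\#C_\lambda(\F_p)=p+1-3t$ for some
$\lambda\in\F_p\setminus\{0,1,-3\}$. All exceptions satisfy
$|t|\geq2\sqrt p-p^{1/6+\varepsilon}$.
\end{cor}

\noindent
{\sl Proof.} Take $f=\lambda+3$ and put $\kappa_t=2\sqrt p-|t|$. Since
$4p-t^2\geq\kappa_t\sqrt p$, Theorem~\ref{missing} gives
$\sum_{t\ \mathrm{missing}}\sqrt{\kappa_t}\leq p^{1/12+\varepsilon/2}$.
This bounds each $\kappa_t$. If $r\geq3$ values are missing, then the sum
is $\gg r^{3/2}$, which bounds $r$. \hfill{$\Box$}

\subsection{}
Theorem~\ref{missing} rests on a general result about covers of curves.
Let $\Omega$ be the integral closure of $\Z[x]$ in an algebraic closure of
$\Q(x)$. The {\em size} $\|a\|$ of $a\in\Omega$ is the least real
$s\geq0$ such that
$$|\sigma(a)|\leq(2+|\sigma(x)|)^s\quad
\mbox{for all ring homomorphisms }\sigma:\Omega\to\C.$$
For a polynomial, it controls both the degree and the logarithmic height.
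Given $u_1,\ldots,u_k\in\Omega$, a {\em split point} modulo $p$ is a ring
homomorphism $\Z[x,u_1,\ldots,u_k]\to\F_p$, written $a\mapsto a(b)$, such
that all $u_i(b)$ are nonzero squares. Let $B_p$ be the number of distinct
values $x(b)$ at split points modulo $p$.

\begin{thm}\label{split}
There is an absolute constant $c$ with the following property. Put
$K=\Q(x,u_1,\ldots,u_k)$. Suppose that $\Q$ is algebraically closed in
$K$, and that no product of the $u_i$ over a nonempty set of indices is a
square in $K\Qbar$. Let $T\geq2$ be an upper bound for $k$, for
$[K:\Q(x)]$ and for all $\|u_i\|$. If $2\leq X\leq2^k$ and
$1\leq B\leq\sqrt X$, then
$$\#\{p\mbox{ prime}:\ X<p\leq2X,\ B_p\geq B\}\ \leq\ T^c\,\frac{X^2}{B^3}.$$
\end{thm}

\noindent
So when $T=X^{o(1)}$, one has $B_p\leq p^{1/3+\varepsilon}$ for almost all
these primes. Weil's bound for the cover $y_i^2=u_i$ $(1\leq i\leq k)$
gives only $B_p\leq p^{1/2+o(1)}$.

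The proof, in Section~\ref{stepanov}, uses Stepanov's method
\cite{Stepanov}. We construct a single auxiliary function over $\Z$, which
serves for all primes at once. Split points then become common zeros of
certain functions on an arithmetic surface, and these are counted by means
of heights and a Wronskian. Combining one auxiliary construction with
information at many primes is an idea from the algebraicity theorems of
the Chudnovskys \cite{Chud} and Bost \cite{Bost}. The closest results we
know concern $u_i=x+a_i$. Hanson and Petridis \cite{HP} improved the
constant in the square root bound for Paley cliques, and \cite{Paley}
lowered the exponent to $2/5$. Those results hold for every prime, but
they involve a number of linear functions which is a power of $p$. In our
application only about $\log p$ functions are used, and they live on a
modular curve of growing level.

\subsection{}
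Our method falls short of determining $N_p(3)$. The isogeny classes at the
very ends of the Hasse interval have at most $p^{1/4+o(1)}$ members, and
reaching them would require an exponent below $1/4$ in place of $1/3$. For
the same reason Corollary~\ref{quartics} explains the observation of Auer
and Top only in part.

For a thinner set of primes one can give exact values in higher genus.
Bergstr\"om, Howe, Lorenzo Garc\'{\i}a and Ritzenthaler \cite{BHLR} mention
as an open question whether curves of a fixed genus attain the
Hasse-Weil-Serre bound over infinitely many prime fields. Their heuristic
suggests that this is unlikely for $g>6$.

\begin{prop}\label{sextic}
There are $\gg X^{3/4}/\log X$ primes $p\leq X$ for which both
$$N_p(4)=p+1+4[2\sqrt p]\quad\mbox{and}\quad N_p(10)=p+1+10[2\sqrt p].$$
\end{prop}

\noindent
This is independent of the results above and much easier. The proof, in
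Section~\ref{examples}, combines classical Jacobi sums with the result on
primes in narrow sectors which James and Pollack \cite{JP} used in genus
$1$.

\section{Stepanov's method over the integers}\label{stepanov}
In this section we prove Theorem~\ref{split}. We write $U\lesssim V$ if
$U\leq T^{c'}V$ for an absolute constant $c'$. The theorem is trivial if
$B<X^{1/3}$, and also if $X$ is bounded by a fixed power of $T$. So we
assume
\begin{equation}\label{large}
B\geq X^{1/3}\quad\mbox{and}\quad X\geq T^{c_0},
\end{equation}
where $c_0$ is a sufficiently large absolute constant. Note that
$\log X\leq k\leq T$.

\subsection{}
Put $n=[K:\Q(x)]$ and $O=\Z[x,u_1,\ldots,u_k]$. Sizes satisfy
$$\|a_1a_2\|\leq\|a_1\|+\|a_2\|,\qquad
\|a_1+\cdots+a_r\|\leq\max\|a_i\|+\log_2r,$$
and conjugates over $\Q(x)$ have the same size. A polynomial $a\in\Z[x]$
has degree at most $\|a\|$, and its coefficients and its Mahler measure
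are bounded by $3^{\|a\|}$. The characteristic polynomial
$Y^n+e_1Y^{n-1}+\cdots+e_n$ of $a\in O$ over $\Q(x)$ therefore satisfies
\begin{equation}\label{charpol}
e_i\in\Z[x],\quad \deg e_i\leq i\|a\|,\quad \|e_i\|\leq n(\|a\|+1),
\quad\|e_n\|\leq n\|a\|.
\end{equation}
In particular $a$ divides its norm $\Nm(a)=\pm e_n$ in $O$.

Let $F_i(x,Y)$ be the minimal polynomial of $u_i$, and put
$$\delta=2\prod_{i=1}^k u_i\,\frac{\partial F_i}{\partial Y}(x,u_i)\neq0,
\qquad A=O[1/\delta].$$
The ring $\Z[x,Y_1,\ldots,Y_k]/(F_i(x,Y_i))_i$ becomes \'etale over $\Z[x]$
after inverting the element corresponding to $\delta$. It is then regular,
so it is a product of domains, and $A$ is one of the factors. Hence $A$ is
\'etale over $\Z[x]$, and $a\mapsto a'=da/dx$ is a derivation of $A$. For
$I\subset\{1,\ldots,k\}$ define
$$u_I=\prod_{i\in I}u_i,\qquad \nabla_I(a)=a'-\frac{u_I'}{2u_I}\,a\quad(a\in A).$$

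\begin{lem}\label{derivatives}
If $g\in\Z[x]$ and $\|g\|,l\leq X^3$, then $\delta^{2l}\nabla_I^l(g)$ lies
in $O$ and has size $\lesssim\|g\|+l+1$.
\end{lem}

\noindent
{\sl Proof.} By the length of a polynomial we mean the sum of the absolute
values of its coefficients. By (\ref{charpol}) and implicit
differentiation, each of $\delta$, $\delta u_i'$, $\delta\delta'$ and
$\delta u_I'/(2u_I)$ is an integer polynomial in $x,u_1,\ldots,u_k$ whose
degree and logarithmic length are $\lesssim1$. The elements
$a_l=\delta^{2l}\nabla_I^l(g)$ satisfy
$$a_{l+1}=\delta\cdot(\delta a_l')-2l\,(\delta\delta')\,a_l
-\delta\cdot\frac{\delta u_I'}{2u_I}\,a_l.$$
So they are integer polynomials in $x,u_1,\ldots,u_k$ as well. Each step
raises the degree by $\lesssim1$. It also raises the logarithmic length by
$\lesssim1$, because $l$ and the degrees involved have logarithm
$\lesssim1$. The bound for the size follows. \hfill{$\Box$}

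\vspace{\baselineskip}
Let $\mathcal C=\Spec(A\otimes\Q)$, a smooth affine curve over $\Q$. With
$h$ the absolute logarithmic Weil height, we give a closed point $P$ of
$\mathcal C$ the weight
$$\mu(P)=[\Q(P):\Q]\,\bigl(h(x(P))+\log3\bigr)\geq1.$$

\begin{lem}\label{heights}
Every nonzero $a\in O$ satisfies
$$[\Q(P):\Q]\,h(a(P))\leq\|a\|\,\mu(P)\quad\mbox{and}\quad
\sum_P\ord_P(a)\,\mu(P)\leq3n\|a\|.$$
\end{lem}

\noindent
{\sl Proof.} At an archimedean place of $\Q(P)$ we have
$|a(P)|\leq(3\max(1,|x(P)|))^{\|a\|}$. At a finite place the same holds
without the factor $3$, by the degree bounds in (\ref{charpol}). This
gives the first inequality.

Each geometric zero of $a$ contributes its multiplicity to the
corresponding root of $\Nm(a)$. That polynomial has at most $n\|a\|$
roots. The sum of their heights is at most the logarithm of its Mahler
measure, hence at most $n\|a\|\log3$. As $2\log3<3$, the second inequality
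follows. \hfill{$\Box$}

\subsection{}
Let $J$ be an integer with $1\leq J\leq X^{3/4}$, to be chosen later.

\begin{lem}\label{siegel}
There are a nonempty family $\mathcal I$ of $N\lesssim J$ subsets of
$\{1,\ldots,k\}$ and nonzero $g_I\in\Z[x]$ $(I\in\mathcal I)$ of size
$\lesssim J$, such that the elements
$$R_l=\delta^{2l}\sum_{I\in\mathcal I}\nabla_I^l(g_I)$$
vanish for $0\leq l<J$. For all $l\leq X^3$ one has $R_l\in O$ and
$\|R_l\|\lesssim J+l$.
\end{lem}

\noindent
{\sl Proof.} Choose a basis of $K/\Q(x)$ consisting of monomials $\beta$
in the $u_i$ with exponents $<n$. By Lemma~\ref{derivatives} and
(\ref{charpol}) there is an integer $S\lesssim J$ bounding the size of all
polynomials
$$\Tr_{K/\Q(x)}\bigl(\beta\,\delta^{2l}\nabla_I^l(x^j)\bigr)\in\Z[x]
\qquad(0\leq j,l<J).$$
Take $2n(S+1)$ distinct subsets $I$. This is possible since
$2n(S+1)\leq X\leq2^k$ by (\ref{large}). For each of them let $g_I$ be an
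unknown polynomial of degree $<J$. The conditions $\Tr(\beta R_l)=0$ for
all $\beta$ and all $l<J$ amount to at most $nJ(S+1)$ linear equations in
$2nJ(S+1)$ unknowns, with integer coefficients bounded by $3^S$. Siegel's
lemma \cite[\S~2.9]{BG} gives a nonzero integer solution bounded by
$2nJ(S+1)3^S$. Discard the $I$ for which $g_I=0$. The last assertion
follows from Lemma~\ref{derivatives}. \hfill{$\Box$}

\vspace{\baselineskip}
The next lemma says that in characteristic $0$ the $R_l$ have no common
zero.

\begin{lem}\label{wronskian}
There is a nonzero $W\in O$ of size $\lesssim J^2$ with the following
property. For every closed point $P$ of $\mathcal C$, an index
$l_P\leq N+\ord_P(W)$ exists such that $R_{l_P}(P)\neq0$.
\end{lem}

\noindent
{\sl Proof.} Put
$W=\det\bigl(\delta^{2l}\nabla_I^l(g_I)\bigr)_{0\leq l<N,\ I\in\mathcal I}$.
By Lemma~\ref{derivatives} its size is $\lesssim J^2$.

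Expanding at a geometric point above $P$ in the parameter $s=x-x(P)$
embeds $K\Qbar$ in $\Qbar((s))$. Let $y_I\in1+s\Qbar[[s]]$ be the square
root of $u_I/u_I(P)$. By our hypothesis and Kummer theory, the $y_I$ are
linearly independent over $K\Qbar$. Hence the power series
$\varphi_I=g_I/y_I$ are linearly independent over $\Qbar$. Moreover
$$\varphi_I^{(l)}=\nabla_I^l(g_I)/y_I.$$
So $W$ is a unit of $\Qbar[[s]]$ times the Wronskian of the $\varphi_I$,
and $W\neq0$.

Let $l_P$ be the order of the nonzero series $\varphi=\sum\varphi_I$. Since
$R_l(P)=\delta(P)^{2l}\varphi^{(l)}(0)$, we have $R_{l_P}(P)\neq0$.
Replacing one $\varphi_I$ by $\varphi$ does not change the Wronskian, and
it produces a column whose entries have order at least $l_P-N$. Therefore
$\ord_P(W)\geq l_P-N$. \hfill{$\Box$}

\subsection{}
We now reduce modulo primes. Let $\mathcal P$ be the set of primes
$X<p\leq2X$ with $B_p\geq B$ and $\Nm(\delta)\not\equiv0\bmod p$. The last
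condition removes only $\lesssim1$ primes.

\begin{lem}\label{modp}
One can choose $J\lesssim X/B$ such that for every $p\in\mathcal P$, at
least $B/(2n)$ maximal ideals of $A$ above $p$ contain all $R_l$
$(l\geq0)$.
\end{lem}

\noindent
{\sl Proof.} The polynomial $\Nm(\delta)$ has $\lesssim1$ roots modulo
$p$. So by (\ref{large}) there are at least $B/2$ split points $b$ with
distinct $x(b)$ and with $\delta(b)\neq0$. These are points of the curve
$\Spec(A/pA)$, which is \'etale over the $x$-line. This curve has at most
$n$ components, since they correspond to distinct extensions to $K$ of the
$p$-adic Gauss valuation of $\Q(x)$. Choose a component $Z$ containing at
least $B/(2n)$ of our points.

Consider
$$\Phi=\sum_{I\in\mathcal I}g_I\,u_I^{(p-1)/2}\in O.$$
Whatever $J\leq X^{3/4}$ is, we have $\|\Phi\|\leq T^{c_1}X$ with $c_1$
absolute. Modulo $p$,
$$\Phi^{(l)}=\sum_{I\in\mathcal I}\nabla_I^l(g_I)\,u_I^{(p-1)/2}.$$
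At a split point all $u_I^{(p-1)/2}$ take the value $1$, and therefore
\begin{equation}\label{key}
\delta(b)^{2l}\,\Phi^{(l)}(b)=R_l(b)\qquad(l\geq0).
\end{equation}
As $J<p$ and $x-x(b)$ is a local parameter, $\Phi$ vanishes to order at
least $J$ at each of our points.

Suppose $\Phi$ is not identically zero on $Z$. Reduce its characteristic
polynomial modulo $p$ and remove the largest possible power of $Y$. The
resulting constant term is a nonzero element of $\F_p[x]$ of degree at most
$nT^{c_1}X$, and it is divisible by $\Phi$ in the coordinate ring of $Z$.
Hence $JB/(2n)\leq nT^{c_1}X$.

Now take $J=[2n^2T^{c_1}X/B]+1$, which by (\ref{large}) is at most
$X^{3/4}$. Then $\Phi$ vanishes identically on $Z$, and so do all its
derivatives. By (\ref{key}), all $R_l$ vanish at our points on $Z$.
\hfill{$\Box$}

\vspace{\baselineskip}
\noindent
{\sl Proof of Theorem~\ref{split}.} Applying Lemma~\ref{wronskian} at a
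point where $W$ does not vanish, we find $l\leq N$ such that $R:=R_l\neq0$.
We have $\|R\|\lesssim J$. So $\Nm(R)$ vanishes modulo $p$ for only
$\lesssim J$ primes. Let $\mathcal P'$ consist of the other primes in
$\mathcal P$, and let $\mathcal M$ be the set of maximal ideals which
Lemma~\ref{modp} provides for them. Then
$\#\mathcal M\geq\#\mathcal P'\cdot B/(2n)$.

Take $\mathfrak m\in\mathcal M$, above $p$. It contains a prime ideal
$\mathfrak q$ minimal over $RA$, and $\mathfrak q$ has height $1$. By
flatness $\mathfrak q\cap\Z[x]$ has height at most $1$. It contains
$\Nm(R)$, so it cannot contain $p$. Hence $\mathfrak q\cap\Z=0$, which
means that $\mathfrak q$ is a closed point $P$ of $\mathcal C$ with
$R(P)=0$.

Fix such a $P$. Every $\mathfrak m\in\mathcal M$ containing $\mathfrak q$
is the centre of a finite place of $\Q(P)$, and different $\mathfrak m$
give different places. The nonzero algebraic number $R_{l_P}(P)$ has
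positive valuation at all of these places. By the product formula their
number is at most $[\Q(P):\Q]\,h(R_{l_P}(P))/\log2$. By
Lemmas~\ref{heights} and \ref{wronskian} we have $l_P\lesssim J^2$, so
$l_P\leq X^3$ and $\|R_{l_P}\|\lesssim J+\ord_P(W)$. Summing over $P$ and
using both parts of Lemma~\ref{heights}, we obtain
$$\#\mathcal M\ \lesssim\sum_{R(P)=0}\bigl(J+\ord_P(W)\bigr)\mu(P)
\ \lesssim\ J\|R\|+\|W\|\ \lesssim\ J^2.$$
So the number of primes in the theorem is
$\lesssim J^2/B+J\lesssim X^2/B^3+X/B$. Since $B\leq\sqrt X$, the second
term is at most the first. \hfill{$\Box$}

\section{Twists of the Legendre family}\label{legendre}
We will now prove Theorem~\ref{missing}. If $t$ is missing, then $f$ takes
no nonzero square value on the Legendre curves of trace $t$. Isogenies turn
this one condition into many independent ones, to which
Theorem~\ref{split} applies. Implied constants may now depend on $f$,
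$\varepsilon$ and $H$.

\subsection{}
An elliptic curve with an ordering of its points of order $2$ has a well
defined Legendre parameter, and an isogeny of odd degree transports the
ordering. Let $M$ be odd and squarefree, and let $G\subset E_\lambda$ be a
cyclic subgroup of order $M$. For $d\mid M$ write $G_d\subset G$ for the
subgroup of order $d$, and $\lambda_d$ for the parameter of
$E_\lambda/G_d$.

Let $\lambda(\tau)$ be the classical modular function for $\Gamma(2)$. Over
$\C$, for every pair $(E_\lambda,G)$ there is a $\tau$ in the upper half
plane with
\begin{equation}\label{tau}
\lambda_d=\lambda(d\tau)\quad\mbox{for all }d\mid M.
\end{equation}
Indeed, $\SL_2(\Z)$ maps onto $\SL_2(\Z/2\Z)\times\SL_2(\Z/M\Z)$, so we may
take the curve to be $\C/(\Z+\Z\tau)$ with its standard ordering, and
$G=\langle1/M\rangle$.

Put $x=16/\lambda(\tau)$ and $x_d(\tau)=x(d\tau)$. With $w=e^{\pi i\tau}$
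one has $x\in w^{-1}+\Z[[w]]$.

\begin{lem}\label{modular}
For odd squarefree $d$, the function $x_d$ is integral over $\Z[x]$ and has
size $O(d)$.
\end{lem}

\noindent
{\sl Proof.} Let $m(\tau)$ be the largest imaginary part in the
$\Gamma(2)$-orbit of $\tau$. It equals the maximum of
$\mathrm{Im}(\tau)/|r\tau+s|^2$ over even $r$ and odd $s$, hence
$m(d\tau)\leq d\,m(\tau)$. The only pole of $x$ on the compactified modular
curve is the cusp $\infty$, so $\log(2+|x(\tau)|)\asymp1+m(\tau)$.
Therefore
$$|x(d\gamma\tau)|\leq(2+|x(\tau)|)^{O(d)}\quad\mbox{for all }\gamma\in\Gamma(2).$$
The functions on the left are the $x((a\tau+2b)/e)$ with $ae=d$ and
$0\leq b<e$. By the estimate, their elementary symmetric functions are
polynomials in $x$. These have $w$-expansions with coefficients in $\Z$, so
they lie in $\Z[x]$. This proves integrality. The same estimate bounds the
size; at $x=0$ and $x=16$ use continuity. \hfill{$\Box$}

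\vspace{\baselineskip}
Put $\tilde f(x)=x^{2\deg f}f(16/x)\in\Z[x]$, and define
$$u_d=\tilde f(x)\tilde f(x_d)\qquad(d\mid M,\ d>1).$$
These functions have size $O(M)$. Together with $x$ they generate a field
$K_M\subset\Q((w))$, so $\Q$ is algebraically closed in $K_M$. They are
invariant under $\Gamma(2)\cap\Gamma_0(M)$, hence $[K_M:\Q(x)]\leq M^2$.

\begin{lem}\label{independent}
There is an $\ell_0\geq2$, depending only on $f$, with the following
property. If all prime factors of $M$ exceed $\ell_0$, then no product of
the $u_d$ over a nonempty set of indices is a square in $K_M\Qbar$.
\end{lem}

\noindent
{\sl Proof.} Let $\alpha\neq0,1$ be a root of $f$ of odd multiplicity, and
let $\mathcal E$ be the finite set of curves $E_\beta$ with $f(\beta)=0$,
$\beta\neq0,1$. For all large primes $\ell$ we can choose subgroups
$L_\ell\subset E_\alpha$ of order $\ell$, such that no quotient of
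$E_\alpha$ by a nonempty sum of them is isomorphic to a curve in
$\mathcal E$. If $E_\alpha$ has no complex multiplication, any choice will
do, because a cyclic isogeny from $E_\alpha$ to a given curve is unique up
to sign. Otherwise take $L_\ell$ not stable under $\End(E_\alpha)$. Then
the conductor of the endomorphism ring of the quotient is divisible by each
$\ell$ used.

Up to squares, a product as in the lemma equals
$\prod_{d\in\mathcal D}f(\lambda(d\tau))$ for a nonempty set $\mathcal D$
of divisors of $M$. Fix $d\in\mathcal D$ and put
$E=E_\alpha/\sum_{\ell\mid d}L_\ell$. Let $G\subset E$ be generated by the
images of $E_\alpha[\ell]$ for $\ell\mid d$ and of $L_\ell$ for
$\ell\mid M/d$. For $d'\mid M$, the curve $E/G_{d'}$ is the quotient of
$E_\alpha$ by the sum of those $L_\ell$ for which $\ell$ divides exactly
one of $d,d'$. So $\lambda_d=\alpha$, and $f(\lambda_{d'})\neq0$ for
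$d'\neq d$. Since $\lambda(\tau)$ is a local isomorphism, our product has a
zero of odd order at the point $\tau$ given by (\ref{tau}).
\hfill{$\Box$}

\begin{lem}\label{points}
Suppose $p\nmid2M$, the integer $t$ is missing for $p$, and $t^2-4p$ is a
square modulo every prime factor of $M$. Let $\lambda\in\F_p$ satisfy
$\#E_\lambda(\F_p)=p+1-t$. Then $E_\lambda$ has an $\F_p$-rational cyclic
subgroup $G$ of order $M$. If $f(\lambda_d)\neq0$ for all $d\mid M$, then
the $u_d$ have a split point $b$ modulo $p$ with $x(b)=16/\lambda$.
\end{lem}

\noindent
{\sl Proof.} For each prime $\ell\mid M$, Frobenius has an eigenvector in
$E_\lambda[\ell]$. These eigenvectors generate $G$.

Write $E_\lambda/G_d$ as $y^2=(x-e_0)(x-e_1)(x-e_2)$, where the points
$T_i=(e_i,0)$ are the images of $(0,0),(1,0),(\lambda,0)$. This curve is
the twist of $E_{\lambda_d}$ by $e_1-e_0$. By the proof of
\cite[Lemma~2.1]{AT}, the element $e_1-e_0$ is a square exactly when there
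is a Galois stable pair $\{Q,Q+T_0\}$ with $2Q=T_1$. Such a pair exists on
$E_\lambda$, and an isogeny of odd degree carries it along. Hence
$E_{\lambda_d}$ has $p+1-t$ points. Because $t$ is missing, all
$f(\lambda_d)$ are nonsquares. So all $f(\lambda)f(\lambda_d)$ are nonzero
squares.

It remains to check that $x_d\mapsto16/\lambda_d$ defines a homomorphism on
$\Z[x_d:d\mid M]$. Lift $\lambda$ to an integer and lift $G$ to the
resulting curve over $\Qbar\subset\C$, using a place above $p$. Evaluate at
the point $\tau$ of (\ref{tau}), and reduce at that place. \hfill{$\Box$}

\subsection{}
We need a small $M$ for every admissible $t$. For large $X$ put
$z=\exp\sqrt{\log X}$, and let $\omega$ be the least integer with
$2^\omega-1\geq\log_2X$. Then $z^\omega=X^{o(1)}$. The proof of the next
lemma is Linnik's large sieve argument. For the large sieve and the
theorems of Siegel and Siegel--Walfisz we refer to \cite[Ch.~5 and 7]{IK}.

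\begin{lem}\label{linnik}
All but $O(X/(\log X)^H)$ primes $X<p\leq2X$ have the following property.
For every integer $t$ with $|t|<2\sqrt p$, the number $t^2-4p$ is a square
modulo at least $\omega$ primes in $(\ell_0,z]$.
\end{lem}

\noindent
{\sl Proof.} Call a fundamental discriminant $D\in[-8X,0)$ exceptional if
fewer than $\omega$ primes in $(\ell_0,z]$ split in $\Q(\sqrt D)$. For
large $X$, its quadratic character then satisfies
$$\Bigl|\sum_{\ell\leq z}\chi_D(\ell)\Bigr|\geq\pi(z)/2.$$
By the Siegel--Walfisz theorem this forces $|D|>(\log X)^{4H+4}$.

For $2\leq Y\leq16X$ put $r=\lceil2\log Y/\log z\rceil$. The large sieve
for primitive characters gives
$$\sum_{|D|\leq Y}\Bigl|\sum_{\ell\leq z}\chi_D(\ell)\Bigr|^{2r}
\leq(Y^2+z^r)\,r!\,\pi(z)^r\leq2z^r\,r!\,\pi(z)^r.$$
So the number of exceptional $D$ with $|D|\leq Y$ is at most
$$2(8r\log z)^r\leq2(24\log X)^r\ll Y^{1/4}\log X.$$
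Summing over dyadic ranges, $\sum|D|^{-1/2}\ll(\log X)^{-H}$, where the sum
is over the exceptional $D$.

A prime without the stated property satisfies $4p=t^2+|D|v^2$ with $D$
exceptional and $v\geq1$. For each $D$ there are $O(X|D|^{-1/2})$ such
pairs $(t,v)$. \hfill{$\Box$}

\vspace{\baselineskip}
\noindent
{\sl Proof of Theorem~\ref{missing}.} We may assume $\varepsilon\leq1/3$,
and it suffices to treat $X<p\leq2X$ with $X$ large. Suppose that $p$ has
the property of Lemma~\ref{linnik} and violates the inequality of the
theorem.

Let $t$ be admissible, and let $\phi$ be a root of $Y^2-tY+p$. The order
$\Z[(1+\phi)/2]$ has discriminant $(t^2-4p)/4$. The number of elliptic
curves over $\F_p$ with trace $t$ and with this ring of
$\F_p$-endomorphisms is the class number of the order (\cite{Wat},
\cite[\S~4]{Schoof}). All of them are of the form $E_\lambda$, by
\cite[Cor.~2.2]{AT}. By Siegel's theorem the class number is at least
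$X^{-o(1)}\sqrt{4p-t^2}$. Hence at least $X^{1/3+\varepsilon-o(1)}$
elements $\lambda\in\F_p$ give a curve $E_\lambda$ whose trace is missing.

To each missing $t$ attach a product $M\leq z^\omega$ of $\omega$ distinct
primes given by Lemma~\ref{linnik}. There are $X^{o(1)}$ possible $M$, so
one of them serves for at least $X^{1/3+\varepsilon-o(1)}$ of our
$\lambda$. At most $M^3\deg f$ of these have $f(\lambda_d)=0$ for some
$d\mid M$, as one sees by counting the dual isogenies. By
Lemma~\ref{points}, the functions $u_d$ belonging to this $M$ therefore
satisfy $B_p\geq X^{1/3+\varepsilon/2}$.

For a fixed $M$ there are $k=2^\omega-1\geq\log_2X$ such functions, and
they do not depend on $p$. By Lemmas~\ref{modular} and \ref{independent},
Theorem~\ref{split} applies to them with $T=O(M^2)=X^{o(1)}$. So each $M$
accounts for at most $X^{1-3\varepsilon/2+o(1)}$ primes. Summing over $M$
finishes the proof. \hfill{$\Box$}

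\vspace{\baselineskip}
Because of the use of Siegel's theorem, the implied constant in
Theorem~\ref{missing} is not effective.

\section{Examples in genus $>3$}\label{examples}
The Fermat sextic $x^6+y^6=z^6$ has genus $10$, and it covers the genus $4$
curve with affine equation $x^6+y^3=1$. Over $\Qbar$ their jacobians are
isogenous to powers of one elliptic curve with complex multiplication
\cite{Beauville}. The criterion below is a routine computation with Jacobi
sums. Criteria of this kind for quotients of Fermat curves were given by
Kawakita \cite{Kawakita}.

\begin{lem}\label{criterion}
Suppose $p=a^2+108b^2$ is prime, with $a\equiv2\bmod3$ and $108b^2\leq a$.
Then both curves attain the Hasse-Weil-Serre bound over $\F_p$.
\end{lem}

\noindent
{\sl Proof.} We use standard facts from \cite{BEW}. We have
$p\equiv1\bmod12$, and $2$ is a cube modulo $p$ because
$p=a^2+27(2b)^2$. So a character $\chi$ of order $6$ satisfies
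$\chi(-1)=\chi^2(2)=1$. Let $\gamma_i$ be the Gauss sum of $\chi^i$. The
Frobenius eigenvalues of the sextic are the numbers
$-\gamma_i\gamma_j\gamma_k/p$, with $i,j,k$ nonzero modulo $6$ and of sum
zero. Up to permutation and sign, the triples are $(1,1,4)$, $(1,2,3)$ and
$(2,2,2)$.

The duplication formula gives $\gamma_1\gamma_4=\gamma_2\gamma_3$, and
$\gamma_2\gamma_4=\gamma_3^2=p$. Hence
$$\gamma_1^2\gamma_4=\gamma_1\gamma_2\gamma_3=\gamma_2^3.$$
By a theorem of Gauss, the cubic Jacobi sum $\gamma_2^3/p$ has trace $L$,
where $4p=L^2+27L'^2$ and $L\equiv1\bmod3$. Here $L=2a$. So every Frobenius
eigenvalue of the sextic has real part $-a$, and the same is true for its
quotient. The two curves therefore have $p+1+2ag$ points, with $g=10$ and
$g=4$ respectively. Finally, $108b^2\leq a$ gives
$(2a)^2<4p<(2a+1)^2$, so $2a=[2\sqrt p]$. \hfill{$\Box$}

\vspace{\baselineskip}
For example, $p=15733=125^2+108$ gives $N_p(4)=16734$ and $N_p(10)=18234$.

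\vspace{\baselineskip}
\noindent
{\sl Proof of Proposition~\ref{sextic}.} We use a theorem of Maknys
\cite{Maknys}, in the form given in \cite{JP}. Fix an imaginary quadratic
field and an invertible residue class modulo a nonzero integer of that
field. Count the elements of this class whose norm is a prime in
$(y,y+y/\log y]$ and whose argument lies in a given interval of length
$\theta$. As $y\to\infty$, their number is asymptotic to a positive
constant times $\theta y/(\log y)^2$, provided that
$y^{-0.251}<\theta\leq2\pi$.

Apply this to $\Q(\sqrt{-3})$ and the class of $-1$ modulo $12$. Summing
over consecutive intervals gives $\gg X^{3/4}/\log X$ elements $\varpi$ in
this class, with prime norm $p\in(X/2,X]$ and
$0<\arg\varpi<\frac12X^{-1/4}$. The congruence implies
$\varpi=a+6b\sqrt{-3}$ with integers $a\equiv-1\bmod6$ and $b$. The bound
on the argument implies
$$108b^2=p\sin^2(\arg\varpi)\leq\sqrt p/4\leq a.$$
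So Lemma~\ref{criterion} applies to $p$. Since each $p$ is the norm of at
most $12$ elements, the proposition follows. \hfill{$\Box$}

\end{document}
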